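\documentclass[leqno,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\smallskip}
\begin{document}

\title{Backward stochastic differential equations with oblique subgradients\\ under the completely-$\mathcal S$ condition}
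\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the backward stochastic variational inequality
\[
\left\{\begin{array}{l}
-dY_t+H(t,Y_t)\,\partial\varphi_t(Y_t)(dt)\ni F(t,Y_t,Z_t)\,dt-Z_t\,dB_t,\quad t\in[0,T],\smallskip\\
Y_T=\eta,
\end{array}\right.
\]
where the convex function $\varphi_t$ and its domain are random and merely continuous in time, so that the reflection term may be singular. We prove that a strong solution exists when $H$ satisfies, on the normal cones of the domain, the completely-$\mathcal S$ condition of the forward theory. Unbounded domains require in addition a condition at infinity. The domain may have arbitrary corners, the data need not be Markovian, and the continuous matrix $H$ need not be symmetric, positive or invertible. In an orthant the result is exact: a reflection matrix is completely-$\mathcal S$ if and only if the backward problem is solvable for every choice of constrained coordinates and of continuous obstacles, if and only if all solutions obey a conditional oscillation inequality, if and only if constant data produce no reflection. The main tool is a family of arbitrarily flat convex test functions, which the pointwise completely-$\mathcal S$ condition turns out to provide on every convex set.
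\end{abstract}

\noindent\textbf{2020 AMS Subject Classification:} 60H10, 49J40, 60J55, 90C33

\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng \cite{PP}. Constraints on the solution came soon afterwards. El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EK} reflected a scalar equation on an arbitrary continuous obstacle, G\'egout-Petit and Pardoux \cite{GP} treated normal reflection in a convex set, and Pardoux and R\u{a}\c{s}canu \cite{PR} replaced the normal cone by a subdifferential. Normal reflection in randomly moving convex sets was settled, under a Mokobodzki condition, by Klimsiak, Rozkosz and S{\l}omi\'nski \cite{KRS}; see also Nystr\"om and Olofsson \cite{NO}.

For forward equations it is well understood which oblique directions are admissible. A semimartingale reflecting Brownian motion in an orthant exists exactly when the reflection matrix is completely-$\mathcal S$ (Reiman and Williams \cite{RW}, Taylor and Williams \cite{TW}). The same condition governs the deterministic Skorokhod problem and its oscillation inequality (Bernard and El Kharroubi \cite{BE}), and it has counterparts in polyhedra and in domains with corners (Dai and Williams \cite{DW}, Costantini \cite{Co}).

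For backward equations only particular cases have been available. Ramasubramanian \cite{Ra} works in a fixed orthant, under a spectral radius condition and with a generator independent of $Z$. Hu and Tang \cite{HT}, Hamad\`ene and Zhang \cite{HZ}, and Nie and Rutkowski \cite{NR} use the special directions that come from switching problems and stopping games. The general product $H\partial\varphi$ was introduced in the backward setting by Gassous, R\u{a}\c{s}canu and Rotenstein \cite{GRR}, for a fixed $\varphi$ and a smooth, symmetric, uniformly elliptic $H$. Their solution is strong if $H$ does not depend on the state. Otherwise it is weak, the data are Markovian and $F$ does not depend on $Z$. Chassagneux and Richou \cite{CR} obtain strong solutions in a fixed convex domain when $H$ is uniformly positive on all normals. They need either a Markovian structure with a domination property, or a smooth domain, a smooth symmetric $H$ and an exponential integrability condition on the terminal value.

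Our purpose is to show that the backward theory is governed by the same condition as the forward one. We formulate the completely-$\mathcal S$ condition for an arbitrary convex set and prove that it gives strong solutions, for constraints whose motion is only continuous (Theorem \ref{main}). In an orthant we prove that it is also necessary, and that it is equivalent to a backward version of the oscillation inequality (Theorem \ref{orthant}). The state-dependent problem of \cite{GRR} is a special case (Corollary \ref{elliptic}).

The central difficulty is the control of the reflection term. The estimates of \cite{GRR,CR} test the equation against the subgradient, which requires $\ip{Hu}{u}>0$ and a constraint that does not move. The forward arguments are not available either. Pathwise localization near a face loses the terminal condition, and a general test function, such as the one of Lions and Sznitman \cite{LS}, creates a term $|Z|^2$ of the wrong sign. We show by duality that the completely-$\mathcal S$ condition provides test functions which are globally \emph{convex} and have \emph{arbitrarily small oscillation} on the domain (Proposition \ref{flat}). Convexity bounds the reflection term, and flatness prevents it from jumping in the limit.

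The approximating equations are a version of Moreau's catching-up scheme \cite{Mo}; discretely reflected BSDEs appear for switching problems in \cite{CEK}. Since uniqueness fails, they cannot be expected to converge as they stand. We obtain a convergent sequence on the original probability space by pasting them together. This step uses the measurable subsequences of Kabanov and Stricker \cite{KS} and an iteration on sets of continuation values. The latter idea is familiar from stochastic games (Mertens and Parthasarathy \cite{MP}), and Wang \cite{Wa} has recently used a form of it for a family of quadratic systems.

Section 2 contains the hypotheses and the main results. In Section 3 we construct and estimate the approximations, and in Section 4 we pass to the limit. Section 5 treats the orthant and the necessity of the condition. The test functions, the oblique resolvent and the pasting argument are collected in the Annex.

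\section{Setting the problem}

Fix $T>0$. We study the equation
\begin{equation}\label{bsvi}
\left\{\begin{array}{l}
\displaystyle Y_t+\int_t^T H(s,Y_s)\,dK_s=\eta+\int_t^TF(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s,\quad t\in[0,T],\smallskip\\
dK_s\in\partial\varphi_s(Y_s)(ds).
\end{array}\right.
\end{equation}
For a closed convex set $D\subset\R^d$ and $y\in D$, let $N_D(y)=\{u:\ip{u}{x-y}\le0\text{ for all }x\in D\}$. The closed ball of radius $N$ centred at $0$ is denoted by $\BB_N$.

\begin{definition}
A continuous map $H:\R^d\to\R^{d\times d}$ satisfies condition $(\mathcal S)$ on $D$ if for every boundary point $y$ of $D$ there is $\nu\in N_D(y)$ such that
\[
\ip{\nu}{H(y)u}>0\quad\text{for all }u\in N_D(y)\setminus\{0\}.\tag{$\mathcal S$}
\]
\end{definition}

This is the analogue, for general convex sets, of one of the two conditions of \cite{DW}. It forces the normal cones to contain no line, so $D$ has interior points. At a smooth boundary point it only says that the reflection points strictly inward.

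\begin{remark}\label{positive}
If $D$ has interior points and $\ip{H(y)u}{u}>0$ for all $u\in N_D(y)\setminus\{0\}$, then $(\mathcal S)$ holds. Indeed, $N_D(y)$ has a compact convex base, and on this base the minimax theorem gives $\max_\nu\min_u\ip{\nu}{H(y)u}=\min_u\max_\nu\ip{\nu}{H(y)u}>0$.
\end{remark}

Our hypotheses are the following.

\begin{enumerate}
\item[$(H_1)$] $B$ is an $\R^k$-valued Brownian motion and $\{\F_t\}$ is its augmented natural filtration. We write $\E_t$ for the conditional expectation given $\F_t$.

\item[$(H_2)$] For every $(\omega,t)$, the function $\varphi_t:\R^d\to\left]-\infty,+\infty\right]$ is proper, convex and lower semicontinuous. Put $D_t=\overline{Dom(\varphi_t)}$ and $J_t=(\mathrm{Id}+\partial\varphi_t)^{-1}$. For every $x$, the processes $J_tx$ and $\mathrm{dist}(x,D_t)$ are adapted and have continuous paths.

\item[$(H_3)$] $H(\omega,t,y)\in\R^{d\times d}$ is adapted and continuous in $(t,y)$. For every $(\omega,t)$, the map $H(t,\cdot)$ satisfies $(\mathcal S)$ on $D_t$.

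\item[$(H_4)$] $\eta\in L^2(\F_T;\R^d)$ and $\eta\in D_T$. The generator $F$ is progressively measurable, continuous in $(y,z)$, and
\[
|F(t,y,z)|\le\alpha_t+\beta(|y|+|z|),
\]
where $\beta$ is a constant and $\alpha$ is progressively measurable with $\E\int_0^T\alpha_t^2dt<\infty$.

\item[$(H_5)$] One of the following conditions at infinity holds.
\begin{enumerate}
\item[$(a)$] There are a random variable $\ell\in L^2(\F_T;\R_+)$ and a function $V\in C^2(\R^d)$, with $V(y)\ge|y|^2$, $D^2V\ge2\,\mathrm{Id}$ and $\nabla V$ of linear growth, such that
\[
\ip{\nabla V(y)}{H(t,y)u}\ge0\quad\text{whenever }|y|>\ell,\ u\in\partial\varphi_t(y).
\]
\item[$(b)$] $\varphi_t=\varphi$ does not depend on $(\omega,t)$, $\E|\varphi(\eta)|<\infty$, and there are constants $a,b>0$ with $\ip{H(t,y)u}{u}\ge a|u|^2$ and $|H(t,y)|\le b$.
\end{enumerate}
\end{enumerate}

Hypothesis $(H_2)$ covers $\varphi_t=\varphi(\cdot-L_t)$ for any continuous adapted process $L$, as well as the convex indicator of any continuous adapted family of closed convex sets. If the sets $D_t$ lie in a ball of square integrable radius $\ell$, then $(H_5)(a)$ holds trivially.

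\begin{definition}
A strong solution of (\ref{bsvi}) is a progressively measurable triplet $(Y,Z,K)$ such that, almost surely, $Y$ is continuous with $Y_t\in D_t$, $\int_0^T|Z_t|^2dt<\infty$, $K$ is continuous and of bounded variation with $K_0=0$, the first line of (\ref{bsvi}) holds, and the Lebesgue decomposition $dK_t=U_tdt+dK^{s}_t$ satisfies
\[
U_t\in\partial\varphi_t(Y_t)\quad dt\text{-a.e.},\qquad \frac{dK^{s}}{|dK^{s}|}(t)\in N_{D_t}(Y_t)\quad|dK^{s}|\text{-a.e.}
\]
The solution is square integrable if $\sup_t|Y_t|$, $(\int_0^T|Z_t|^2dt)^{1/2}$ and the total variation of $K$ belong to $L^2(\Omega)$.
\end{definition}

For a fixed $\varphi$, integrating the subgradient inequality gives the variational formulation used in \cite{GRR}.

\begin{theorem}\label{main}
Under $(H_1)$--$(H_5)$, equation (\ref{bsvi}) has a strong solution such that, for some constant $C$,
\begin{equation}\label{bound}
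|Y_t|^2\le C\,\E_t\Big[1+|\eta|^2+\chi+\int_t^T\alpha_s^2ds\Big],\quad t\in[0,T],
\end{equation}
where $\chi=\ell^2$ in case $(a)$ and $\chi=|\varphi(\eta)|$ in case $(b)$. In case $(b)$, moreover, $K_t=\int_0^tU_sds$ and $\E\int_0^T(|U_t|^2+|Z_t|^2)dt<\infty$.
\end{theorem}

In the setting of \cite{GRR} no geometric assumption remains.

\begin{corollary}\label{elliptic}
Let $\varphi$ be any proper convex lower semicontinuous function, let $H$ be adapted and continuous in $(t,y)$, and assume $(H_1)$, $(H_4)$ and $(H_5)(b)$. Then (\ref{bsvi}) has a strong solution with $K_t=\int_0^tU_sds$ and $\E\int_0^T(|U_t|^2+|Z_t|^2)dt<\infty$.
\end{corollary}

We turn to the orthant. A matrix $R\in\R^{d\times d}$ is \emph{completely-$\mathcal S$} if every principal submatrix of $R$ maps some nonnegative vector to a vector with positive entries. By \emph{obstacle data} we mean a nonempty set $I\subset\{1,\dots,d\}$, a continuous adapted $\R^d$-valued process $L$ with $\E\sup_t|L_t|^2<\infty$, and a pair $(\eta,F)$ satisfying $(H_4)$ for $D_t=\{y:y_i\ge L^i_t,\ i\in I\}$. With $H=R$, $\varphi_t$ the convex indicator of $D_t$ and $Q=-K$, equation (\ref{bsvi}) reads
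\begin{equation}\label{sk}
\left\{\begin{array}{l}
\displaystyle Y_t=\eta+\int_t^TF(s,Y_s,Z_s)\,ds+R(Q_T-Q_t)-\int_t^TZ_s\,dB_s,\smallskip\\
\displaystyle Y^i\ge L^i,\quad Q^i\text{ is nondecreasing},\quad\int_0^T(Y^i_t-L^i_t)\,dQ^i_t=0\quad\text{for }i\in I,\smallskip\\
Q^i=0\quad\text{for }i\notin I.
\end{array}\right.
\end{equation}

\begin{theorem}\label{orthant}
Assume $(H_1)$. For $R\in\R^{d\times d}$ the following are equivalent.
\begin{enumerate}
\item[$(i)$] $R$ is completely-$\mathcal S$.
\item[$(ii)$] For all obstacle data, (\ref{sk}) has a square integrable strong solution.
\item[$(iii)$] There is a constant $C=C(R)$ such that, for all obstacle data, every square integrable solution satisfies, for all $t\in[0,T]$,
\begin{equation}\label{osc}
\E_t|Q_T-Q_t|\le C\,\E_t\Big[\sup_{s\in[t,T]}|L_s-L_t|+\int_t^T|F(s,Y_s,Z_s)|\,ds\Big].
\end{equation}
\item[$(iv)$] If $I=\{1,\dots,d\}$, $L=0$, $F=0$ and $\eta$ is deterministic, then every square integrable solution has $Q=0$.
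\end{enumerate}
\end{theorem}

Note that $\eta$ does not appear on the right of (\ref{osc}). Proposition \ref{sharp} below shows in which sense $(\mathcal S)$ is sharp in every convex set.

\begin{remark}
The matrix $\left(\begin{smallmatrix}1&-4\\1&1\end{smallmatrix}\right)$ is completely-$\mathcal S$, but it satisfies neither the spectral radius condition of \cite{Ra} nor the positivity conditions of \cite{GRR,CR}. Uniqueness does not hold under $(\mathcal S)$, just as for the deterministic Skorokhod problem. For $R=\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$, $L=0$, $\eta=0$ and $F=(-1,-1)$, both $Y_t=(0,T-t)$ and $Y_t=(T-t,0)$ solve (\ref{sk}).
\end{remark}

\section{Approximating problems and a priori estimates}

We assume $(H_1)$--$(H_5)$ and begin with some normalizations.

Let $F^j$, $j\ge1$, be obtained by cutting $F$ off continuously outside a ball of radius $j$ in $(y,z)$, mollifying at scale $1/j$, and multiplying by $\mathbf 1_{\{\alpha_t\le j\}}$. Each $F^j$ is Lipschitz in $(y,z)$ with a deterministic constant, and $F^j(t,\cdot,\cdot)\to F(t,\cdot,\cdot)$ locally uniformly. After enlarging $\alpha$ and $\beta$, we have $\alpha,\beta\ge1$, and all the $F^j$ satisfy the growth bound of $(H_4)$.

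In case $(a)$ we set
\[
W=V,\qquad\gamma=0,\qquad\zeta=V(\eta)+\max_{|y|\le\ell}V(y);
\]
terms multiplied by $\gamma$ are then understood to be absent. In case $(b)$ we pick $y_0$ and $u_0\in\partial\varphi(y_0)$, and replace $\varphi$, $F$, $K_t$ by $\varphi-\varphi(y_0)-\ip{u_0}{\cdot-y_0}$, $F-Hu_0$, $K_t-u_0t$ before constructing the $F^j$. Thus $\varphi\ge0$ and $0\in\partial\varphi(y_0)$. We then set
\[
V(y)=|y|^2,\qquad\kappa=\frac{a}{3\beta^2},\qquad W=V+\kappa\varphi,\qquad\gamma=\frac{\kappa a}4,\qquad\zeta=W(\eta).
\]
In both cases $\zeta$ is integrable. For a constant $C_0$ to be chosen, let $\rho$ be the continuous nonnegative supermartingale
\[
\rho_t=\E_t\Big[e^{C_0(T-t)}\zeta+C_0\int_t^Te^{C_0(r-t)}\alpha_r^2dr\Big].
\]
It satisfies $\rho_s=\E_s[\rho_t+C_0\int_s^t(\rho_r+\alpha_r^2)dr]$ for $s\le t$.

\step{1}{One backward step.}

\begin{lemma}\label{onestep}
There are constants $C_0,h_*>0$ with the following property. Let $0<h=t-s\le h_*$, and let $\xi$ and $e\ge0$ be $\F_t$-measurable with $W(\xi)+\gamma e\le\rho_t$. Let $(\bar Y,Z)$ solve on $[s,t]$ the BSDE with terminal value $\xi$ and generator $F^j$. Then $|\bar Y_r|^2\le\rho_r$ on $[s,t]$, and there are $\F_s$-measurable $x$ and $u\in\partial\varphi_s(x)$ such that
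\begin{equation}\label{push}
x+hH(s,x)u=\bar Y_s,\qquad W(x)+\gamma\,(h|u|^2+\E_se)\le\rho_s .
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi\in L^2$, the pair $(\bar Y,Z)$ exists by \cite{PP}. It\^o's formula and Young's inequality give, with $C_1$ depending only on $V$ and $\beta$,
\begin{equation}\label{itoV}
V(\bar Y_r)+\frac12\E_r\int_r^t|Z_v|^2dv\le\E_rV(\xi)+C_1\E_r\int_r^t(V(\bar Y_v)+\alpha_v^2)dv.
\end{equation}
If $C_0\ge C_1$, Gronwall's lemma applied to $\E(V(\bar Y_r)-\rho_r)^+$ yields $V(\bar Y)\le\rho$. Lemma \ref{resolvent} and the measurable selection theorem (see \cite{CV}) provide $(x,u)$ solving the equation in (\ref{push}).

Consider case $(a)$. Where $\ip{\nabla V(x)}{H(s,x)u}\ge0$, convexity gives $V(x)\le V(\bar Y_s)\le\rho_s$. On the complementary event, which belongs to $\F_s$, we have $|x|\le\ell$. There $V(x)\le\zeta$, and so $V(x)\le\E_s\zeta\le\rho_s$.

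Consider case $(b)$, and put $\Gamma=\E_s\int_s^t(\rho_r+\alpha_r^2)dr$. Then $\rho_s=\E_s\rho_t+C_0\Gamma$ and $h\E_s\rho_t\le\Gamma$, so that $h\rho_s\le2\Gamma$ when $C_0h\le1$. Let $g=\E_s\int_s^tF^j(r,\bar Y_r,Z_r)dr$. We have $x-\E_s\xi=g-hH(s,x)u$ and $|g|^2\le3\beta^2h(\Gamma+\E_s\int_s^t|Z_r|^2dr)$. The subgradient inequality and Jensen's inequality give $\varphi(x)\le\E_s\varphi(\xi)+\ip ug-ah|u|^2$. Hence
\[
\kappa\varphi(x)+2\gamma h|u|^2\le\kappa\E_s\varphi(\xi)+\frac12\Gamma+\frac12\E_s\int_s^t|Z_r|^2dr .
\]
If $2hb^2\le\gamma$, we also have
\[
|x|^2\le|\bar Y_s|^2+2hb\sqrt{\rho_s}\,|u|+h^2b^2|u|^2\le|\bar Y_s|^2+\gamma h|u|^2+\frac{4b^2}\gamma\Gamma .
\]
Add these two inequalities to (\ref{itoV}) at $r=s$, and take $C_0=C_1+1+4b^2/\gamma$. This gives
\[
W(x)+\gamma h|u|^2\le\E_sW(\xi)+C_0\Gamma=\rho_s-\E_s[\rho_t-W(\xi)],
\]
which implies (\ref{push}).
\end{proof}

\step{2}{The class of approximations.}

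For $n\ge1$ let $h_n=T2^{-n}$ and $\D_n=\{0,h_n,2h_n,\dots,T\}$, and let $\D=\bigcup_n\D_n$. Given $q\in\D_n$, an \emph{$n$-approximation on $[q,T]$} consists of progressively measurable processes $Y,Z,f$ with $\int_q^T|Z_t|^2dt<\infty$, and of random measures
\[
\Lambda=\sum_i\lambda_i\delta_{t_i},\qquad K=\sum_i\lambda_iu_i\delta_{t_i}.
\]
Here the $t_i\in[q,T)$ are finitely many distinct deterministic times, $\lambda_i\ge0$ and $u_i$ are $\F_{t_i}$-measurable, and $u_i\in\partial\varphi_{t_i}(Y_{t_i})$ on $\{\lambda_i>0\}$. We require, almost surely:
\begin{enumerate}
\item[$(A_1)$] $Y_t+\int_{[t,T)}H(r,Y_r)K(dr)=\eta+\int_t^Tf_rdr-\int_t^TZ_rdB_r$ for $t\in[q,T]$;
\item[$(A_2)$] $\Lambda[q,T)=T-q$, and $|\Lambda[t,T)-(T-t)|\le h_n$ for $t\in[q,T]$;
\item[$(A_3)$] $f_t\in\{F^j(t,Y_t,Z_t):j\ge n\}$ for almost every $t$;
\item[$(A_4)$] $|Y_t|^2\le\rho_t$ on $[q,T]$, and $Y_t\in D_t$ for $t\in\D_n\cap[q,T]$;
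\item[$(A_5)$] $W(Y_q)+\gamma\,\E_q\sum_i\lambda_i|u_i|^2\le\rho_q$.
\end{enumerate}
These classes have four properties.
\begin{itemize}
\item $Y_T=\eta$ defines an $n$-approximation on $[T,T]$.
\item An $(n+1)$-approximation on $[q,T]$, with $q\in\D_n$, is an $n$-approximation.
\item Following one $n$-approximation on an event of $\F_q$, and another on its complement, gives an $n$-approximation on $[q,T]$. One uses the union of the two sets of times, with zero weights where needed.
\item If $q>0$, every $n$-approximation on $[q,T]$ extends to $[q-h_n,T]$. To see this, divide $[q-h_n,q]$ into equal steps of length $h\le h_*$ and apply Lemma \ref{onestep} from right to left, with $j=n$. On a step $[s,t]$ take $\xi=Y_t$ and $e=\E_t\sum_{t_i\ge t}\lambda_i|u_i|^2$, set $Y=\bar Y$ on $(s,t]$ and $Y_s=x$, and give the time $s$ the weight $h$ and the vector $u$.
\end{itemize}

The process $Y$ is left continuous, and $Y_{t_i+}-Y_{t_i}=\lambda_iH(t_i,Y_{t_i})u_i$. Let $\psi\in C^2(\R^d)$ satisfy $D^2\psi\ge2c\,\mathrm{Id}$, with $c\ge0$. It\^o's formula between the times $t_i$, and convexity at these times, give almost surely, for all $s\le t$,
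\begin{equation}\label{ito}
\psi(Y_t)-\psi(Y_s)\ge c\int_s^t|Z_r|^2dr+\int_{[s,t)}\ip{\nabla\psi(Y_r)}{H(r,Y_r)K(dr)-f_rdr+Z_rdB_r}.
\end{equation}
We write $|K|=\sum_i\lambda_i|u_i|\delta_{t_i}$. We also use the metric space $(\Theta,\dd)$ of Annex 6.1. By $(H_2)$ and $(H_3)$, and since resolvents and distance functions are $1$-Lipschitz,
\[
\theta_t=\big(J_t,\ \mathrm{dist}(\cdot,D_t),\ H(t,\cdot)\big)
\]
is a continuous adapted process with values in $\Theta$.

\step{3}{Boundedness of the reflection term.}

\begin{lemma}\label{tight}
The random variables $|K|[0,T)+\int_0^T|Z_t|^2dt$, over all approximations on $[0,T]$, are bounded in probability.
\end{lemma}

\begin{proof}
Fix $N$, and take the sequences $\theta^j,\delta_j,\psi_j$ of Lemma \ref{cover} for this $N$ and $\varepsilon=1$. For an integer $m$, let $\Omega_{N,m}$ be the event on which
\begin{itemize}
\item $\sup_t\rho_t\le N^2$, $\int_0^T\alpha_tdt\le m$, and $|H|\le m$ on $[0,T]\times\BB_N$;
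\item on each interval $[iT/m,(i+1)T/m]$ one has $\sup_t\dd(\theta_t,\theta^j)\le2\delta_j$ for some $j\le m$.
\end{itemize}
A path of $\theta$ is uniformly continuous and is covered by finitely many of the balls $\{\dd(\cdot,\theta^j)<\delta_j\}$. Hence $\PP(\Omega_{N,m})$ is as close to $1$ as we wish if $N$, and then $m$, are large.

Put $\psi_0(y)=|y|^2$, $\mathcal E=\int_0^T|Z_t|^2dt$ and $M^j_t=\int_0^t\mathbf 1_{\{|Y_r|\le N\}}\ip{\nabla\psi_j(Y_r)}{Z_rdB_r}$. Below, $C$ and $C'$ may depend on $N$ and $m$, but not on the approximation. On $\Omega_{N,m}$ we have $\int_0^T|f_t|dt\le C(1+\sqrt{\mathcal E})$.

Inequality (\ref{ito}) holds pathwise for all the $\psi_j$ at once. On each of the $m$ intervals we may therefore use it with the random index $j$ given above. Using (\ref{test}) and adding up, we get, on $\Omega_{N,m}$,
\[
|K|[0,T)\le C\Big(1+\sqrt{\mathcal E}+\max_{1\le j\le m}\sup_t|M^j_t|\Big).
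\]
Then (\ref{ito}) for $\psi_0$ gives, on the same event,
\begin{equation}\label{pathwise}
|K|[0,T)+\mathcal E\le C\Big(1+\sqrt{\mathcal E}+\max_{0\le j\le m}\sup_t|M^j_t|\Big).
\end{equation}
We have $\langle M^j\rangle_T\le C'\mathcal E$ for $j\le m$. Let $c=1/(CC')$. The maximal inequality for the supermartingales $\exp(\pm cM^j-c^2\langle M^j\rangle/2)$ shows that, outside an event of probability at most $2(m+1)e^{-cx}$, all the $|M^j|$ stay below $x+\mathcal E/(2C)$. Inserting this in (\ref{pathwise}) proves the lemma.
\end{proof}

\step{4}{The reflection term does not concentrate.}

\begin{lemma}\label{nojump}
For each $n$ let $(Y^n,Z^n,f^n,\Lambda^n,K^n)$ be an $n$-approximation on $[0,T]$ and let $S_n\le T$ be a stopping time. Let $T_n$ be the first point of $\D_n$ strictly after $S_n$, with $T_n=T$ if $S_n=T$. Then
\[
|K^n|[S_n,T_n)+\int_{S_n}^{T_n}|f^n_t|dt\longrightarrow0\quad\text{in probability.}
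\]
\end{lemma}

\begin{proof}
The statement on $f^n$ follows from Lemma \ref{tight} and the Cauchy--Schwarz inequality. Fix $N\ge1$ and $\varepsilon>0$, and take the corresponding sequences of Lemma \ref{cover}. Let $G_{n,j}\in\F_{S_n}$ be the event on which $\rho_{S_n}\le N^2-1$ and $j$ is the first index with $\dd(\theta_{S_n},\theta^j)<\delta_j$. For fixed $j$ put
\[
\sigma_n=T_n\wedge\inf\Big\{t\ge S_n:\ \rho_t\ge N^2\ \text{ or }\ \dd(\theta_t,\theta^j)\ge2\delta_j\ \text{ or }\int_{S_n}^t|f^n_r|dr\ge1\Big\}.
\]
The paths of $\rho$ and $\theta$ are uniformly continuous, so $\PP(G_{n,j}\cap\{\sigma_n<T_n\})\to0$. By $(A_2)$, $\Lambda^n[S_n,T_n)\le3h_n$. Thus (\ref{ito}), (\ref{test}) and $\psi_j\ge0$ give, on $G_{n,j}$ and for $t\in[S_n,\sigma_n]$,
\[
|K^n|[S_n,t)+\int_{S_n}^t\ip{\nabla\psi_j(Y^n_r)}{Z^n_rdB_r}\le\psi_j(Y^n_t)+\frac{3h_n}{\delta_j}+\max_{\BB_N}|\nabla\psi_j|\int_{S_n}^t|f^n_r|dr .
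\]
The right side is bounded uniformly in $n$. The stochastic integral, stopped at $\sigma_n$ and multiplied by $\mathbf 1_{G_{n,j}}$, is therefore a local martingale bounded from above, and its terminal value has nonnegative expectation. On $G_{n,j}\cap\{\sigma_n=T_n\}$ we have $Y^n_{T_n}\in D_{T_n}\cap\BB_N$, so that $\psi_j(Y^n_{T_n})\le\varepsilon$. Consequently
\[
\E\big[\mathbf 1_{G_{n,j}}|K^n|[S_n,\sigma_n)\big]\le\varepsilon\,\PP(G_{n,j})+o(1)\quad\text{as }n\to\infty .
\]
The events $G_{n,j}$, $j\ge1$, are disjoint. Summing over $j\le m$ and using Markov's inequality, we find
\[
\limsup_n\PP\big(|K^n|[S_n,T_n)>\sqrt\varepsilon\big)\le\sqrt\varepsilon+\PP\Big(\sup_t\rho_t>N^2-1\Big)+p_m,
\]
where $p_m$ is the probability that the first $m$ balls do not cover the path of $\theta$. Let $m\to\infty$ and then $N\to\infty$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

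\section{Strong existence under condition $(\mathcal S)$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal A_{n,q}$ be the set of restrictions to $\D_n\cap[q,T]$ of the processes $Y$ of the $n$-approximations on $[q,T]$. By the four properties listed in Section 3, Step 2, Proposition \ref{paste} applies. It gives random variables $y_q$, $q\in\D$, and for each $n$ an $n$-approximation $(Y^n,Z^n,f^n,\Lambda^n,K^n)$ on $[0,T]$, such that
\begin{equation}\label{grid}
\max_{q\in\D_n}|Y^n_q-y_q|\longrightarrow0\quad\text{in probability.}
\end{equation}
By $(A_4)$, $\sup_{n,t}|H(t,Y^n_t)|$ is almost surely finite.

\step{1}{Convergence of $Y^n$ and $Z^n$.}

Take any integers $n'=n'(n)\ge n$ and put $\Delta^n=Y^n-Y^{n'}$. Given $\varepsilon>0$, let $S_n=T\wedge\inf\{t:|\Delta^n_t|>\varepsilon\}$, and define $T_n$ as in Lemma \ref{nojump}. That lemma applies to both sequences of approximations. Hence, on $[S_n,T_n]$,
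\[
\Delta^n_t=\Delta^n_{S_n}+M^n_t+r^n_t,\qquad M^n_t=\int_{S_n}^t(Z^n_s-Z^{n'}_s)dB_s,
\]
where $\sup_t|r^n_t|\to0$ in probability. By (\ref{grid}), $\Delta^n_{T_n}\to0$ in probability.

Fix $N$ and let $G_n=\{\rho_{S_n}\le N^2-1\}$. On $G_n$, outside events whose probability tends to $0$, we have $|\Delta^n|\le2N$ and hence $|M^n|<4N+1$ on all of $[S_n,T_n]$. Let $\sigma_n$ be the minimum of $T_n$ and the first time at which $|M^n|=4N+1$. The variables $\mathbf 1_{G_n}(\Delta^n_{S_n}+M^n_{\sigma_n})$ are uniformly bounded and tend to $0$ in probability. Their conditional expectations given $\F_{S_n}$, which are $\mathbf 1_{G_n}\Delta^n_{S_n}$, therefore tend to $0$ in $L^1$. As $N$ is arbitrary, $\Delta^n_{S_n}\to0$ in probability.

On $\{\sup_t|\Delta^n_t|>\varepsilon\}$ we have $S_n<T$, because $\Delta^n_T=0$, and
\[
\varepsilon\le|\Delta^n_{S_n}|\vee|\Delta^n_{S_n+}|\le|\Delta^n_{S_n}|+\sup_t|r^n_t|.
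\]
So the probability of this event tends to $0$, and $Y^n$ converges uniformly in probability to an adapted process $Y$.

Lemma \ref{nojump}, applied at the first atom of $|K^n|$ with mass larger than $\varepsilon$, shows that the largest jump of $Y^n$ tends to $0$ in probability. Thus $Y$ is continuous. We have $Y_t\in D_t$ for $t\in\D$, and then for all $t$ by $(H_2)$. Also $|Y|^2\le\rho$, which gives (\ref{bound}).

The computation leading to (\ref{ito}), applied to $|\Delta^n|^2$, yields
\begin{align*}
\int_0^T|Z^n_t-Z^{n'}_t|^2dt\le{}&2\sup_t|\Delta^n_t|\sum_{m=n,n'}\Big(\int_{[0,T)}|H(t,Y^m_t)|\,|K^m|(dt)+\int_0^T|f^m_t|dt\Big)\\
&-2\int_0^T\big\langle\Delta^n_t,(Z^n_t-Z^{n'}_t)dB_t\big\rangle .
\end{align*}
By Lemma \ref{tight}, the first term and the quadratic variation of the second tend to $0$ in probability. Hence $Z^n$ converges in $L^2(0,T)$, in probability, to a progressively measurable process $Z$.

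We pass to a subsequence along which $Y^n$, $Z^n$ and $\int_0^\cdot Z^ndB$ converge almost surely. By $(A_3)$, the locally uniform convergence of the $F^j$, and uniform integrability in $t$, we have $f^n\to F(\cdot,Y,Z)$ in $L^1(0,T)$ almost surely. Therefore $\int_{[0,t)}H(r,Y^n_r)K^n(dr)$ converges uniformly to the continuous adapted process
\[
X_t=Y_t-Y_0+\int_0^tF(r,Y_r,Z_r)dr-\int_0^tZ_rdB_r .
\]

\step{2}{Identification of the reflection term.}

Since $H$ may be singular, $K^n$ need not converge, and we construct $K$ from $X$. Consider the closed convex cones
\[
\mathcal C_t=\big\{(\lambda,u)\in\R_+\times\R^d:\ \ip{Y_t-J_tx}{u-\lambda(x-J_tx)}\ge0\ \text{ for all }x\in\mathbb Q^d\big\}.
\]
The pairs $(J_tx,x-J_tx)$, $x\in\R^d$, form the graph of the maximal monotone operator $\partial\varphi_t$, whose domain is dense in $D_t$. So, for $(\lambda,u)\in\mathcal C_t$,
\begin{equation}\label{cone}
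u/\lambda\in\partial\varphi_t(Y_t)\ \text{ if }\lambda>0,\qquad u\in N_{D_t}(Y_t)\ \text{ if }\lambda=0 .
\end{equation}
For fixed $\omega$ the set $\{(t,\lambda,u):(\lambda,u)\in\mathcal C_t,\ \lambda+|u|=1\}$ is compact. By (\ref{cone}) and $(\mathcal S)$, the function $\lambda+|H(t,Y_t)u|$ does not vanish on it. Hence there is a finite $c(\omega)$ with
\begin{equation}\label{inverse}
|u|\le c(\omega)\big(\lambda+|H(t,Y_t)u|\big)\quad\text{for }t\in[0,T],\ (\lambda,u)\in\mathcal C_t .
\end{equation}

By Lemma \ref{tight} and Fatou's lemma, $\liminf_n|K^n|[0,T)<\infty$ almost surely. Fix such an $\omega$. Along a subsequence depending on $\omega$, the measures $K^n$ are bounded and converge weakly to a measure $\tilde K$ on $[0,T]$. By $(A_2)$, $\Lambda^n$ converges weakly to $dt$. Since $Y^n\to Y$ uniformly, $X$ has bounded variation and $dX_t=H(t,Y_t)\tilde K(dt)$. By monotonicity, the measures
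\[
\ip{Y^n_t-J_tx}{K^n(dt)-(x-J_tx)\Lambda^n(dt)}
\]
are nonnegative, and so are their limits. Thus the density of $(dt,\tilde K)$ with respect to $dt+|\tilde K|$ lies in $\mathcal C_t$ almost everywhere. By (\ref{inverse}), $dt+|\tilde K|$ is equivalent to $\mu(dt)=dt+|dX_t|$.

The process $\mu[0,t]$ is continuous and adapted. Let $(\lambda_t,x_t)$ be a predictable density of $(dt,dX_t)$ with respect to $\mu$. We have just shown that the closed set
\[
\{u:\ (\lambda_t,u)\in\mathcal C_t,\ H(t,Y_t)u=x_t\}
\]
is nonempty for $\PP(d\omega)\mu(dt)$-almost every $(\omega,t)$, since it contains $d\tilde K/d\mu$. Its graph is measurable for the product of the predictable and Borel $\sigma$-fields. It therefore has a predictable selection $\hat u_t$, defined almost everywhere.

By (\ref{inverse}), $|\hat u_t|\le c(\omega)$. So $K_t=\int_0^t\hat u_r\,\mu(dr)$ is continuous, adapted and of bounded variation, and $H(t,Y_t)dK_t=dX_t$. The absolutely continuous part of $dK$ is $\mathbf 1_{\{\lambda_t>0\}}\lambda_t^{-1}\hat u_tdt$, and its singular part is $\mathbf 1_{\{\lambda_t=0\}}\hat u_t\mu(dt)$. In view of (\ref{cone}) and $Y_T=\eta$, the triplet $(Y,Z,K)$ is a strong solution.

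\step{3}{Integrability in case $(b)$.}

Here $H$ is invertible, so $dK=\tilde K$. Let $e_n=\sum_i\lambda^n_i|u^n_i|^2$ and $e=\liminf_ne_n$. By $(A_5)$ and Fatou's lemma, $\E e\le\rho_0/\gamma$. As $|K^n|[0,T)\le\sqrt{Te_n}$, the subsequence in Step 2 can be chosen with $e_n\to e$. For continuous $g$, the Cauchy--Schwarz inequality then gives $|\int_0^T\ip{g}{dK}|^2\le e\int_0^T|g|^2dt$. Hence $dK=Udt$ with $\int_0^T|U_t|^2dt\le e$.

Finally, $\E|Y_\tau|^2\le\rho_0$ for every stopping time $\tau$. It\^o's formula for $|Y|^2$, with localization and Young's inequality, then gives $\E\int_0^T|Z_t|^2dt<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{elliptic}]
If $Dom(\varphi)$ has interior points, apply Remark \ref{positive} and Theorem \ref{main}. Otherwise, after a translation, its affine hull is a subspace $E$, and $\partial\varphi=\partial(\varphi|_E)+E^\perp$. Write $H$ and $F$ in blocks along $E\oplus E^\perp$, and set
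\[
H'=H_{11}-H_{12}H_{22}^{-1}H_{21},\qquad F'=F_1-H_{12}H_{22}^{-1}F_2 .
\]
The matrix $H'$ is bounded. It is uniformly elliptic because $\ip{H'v}{v}=\ip{Hw}{w}$ for $w=(v,-H_{22}^{-1}H_{21}v)$. Let $(Y,Z,U_1)$ solve the problem with data $(H',\varphi|_E,F',\eta)$ in $E$. With $U_2=H_{22}^{-1}(F_2-H_{21}U_1)$ and $U=(U_1,U_2)$ we get $HU-F=(H'U_1-F',0)$, which gives the required solution.
\end{proof}

\section{The orthant and the necessity of condition $(\mathcal S)$}

When $(\mathcal S)$ fails, the noise can sustain a reflection term that the data do not call for.

\begin{proposition}\label{sharp}
Let $\varphi$ be the convex indicator of a closed convex set $D$ with interior points, let $F=0$, and let $H=H(y)$ be deterministic and continuous. Suppose that $(\mathcal S)$ fails. Then there are constant matrices $P$ of arbitrarily small norm such that, for some deterministic $\eta\in D$, equation (\ref{bsvi}) with the matrix $H+P$ has a square integrable solution with $K\ne0$. If $D$ is a polyhedron, one can take $P=0$.
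\end{proposition}

\begin{proof}
Let $(\mathcal S)$ fail at $y_0$. The minimax argument of Remark \ref{positive} gives $u\in N_D(y_0)\setminus\{0\}$ such that $\ip{\nu}{H(y_0)u}\le0$ for all $\nu\in N_D(y_0)$. Thus $H(y_0)u$ lies in the tangent cone at $y_0$. Choose a small $P$ such that $Pu$ is interior to this cone, or $P=0$ if $D$ is a polyhedron. After scaling $u$, the vector $v=(H(y_0)+P)u$ satisfies $y_0+v\in D$.

Let $M_t=\int_0^t(T-r)^{-1/2}dB^1_r$ and $l_t=\sup_{r\le t}(-M_r)$. Stop both processes when $M+l$ reaches $1$. Since $M+l$ is a time-changed reflecting Brownian motion, this happens before $T$. Moreover $\E\langle M\rangle_T=1$ and $l_T>0$. The process $l$ increases only when $M+l=0$. Hence $Y=y_0+(M+l)v$ and $K=lu$ give a square integrable solution with $\eta=y_0+v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orthant}]
We use two classical facts (see \cite{CPS,RW}). First, $R$ is completely-$\mathcal S$ if and only if its transpose $R^*$ is. Second, if a matrix $G$ maps no nonnegative vector to a positive one, then $G^*w\le0$ for some nonzero $w\ge0$ (Ville's theorem).

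By the first fact, $(i)$ holds if and only if for each nonempty $A\subset\{1,\dots,d\}$ there is a vector $w_A$, positive on $A$ and zero elsewhere, with
\begin{equation}\label{wA}
\ip{w_A}{Re_i}\ge1\quad\text{for }i\in A .
\end{equation}
Here $(e_i)$ is the canonical basis. This is exactly condition $(\mathcal S)$ on $\R^d_+$, and it implies $(\mathcal S)$ on every translate of $O_I=\{y:y_i\ge0,\ i\in I\}$. We write $|Q|_1=\sum_iQ^i$.

\step{1}{$(i)\Rightarrow(ii)$.}

We first verify $(H_5)(a)$. Let $c=1/(2|R|)$, and take $\psi$ from Proposition \ref{flat} with $D=O_I$, $N=1$ and $\varepsilon=c/2$. Put $g(y)=\psi(y)+c|y|^2$. The convex set $\{g\le c\}$ lies in $\BB_1$ and has $0$ in its interior. On its boundary we have $\ip{\nabla g(y)}{y}\ge g(y)-g(0)>0$. Its gauge $p$ is therefore smooth away from $0$, and on this boundary $\nabla p^2=2\nabla g/\ip{\nabla g}{y}$. In particular $\nabla p^2$, which is homogeneous of degree one, is Lipschitz on $\R^d$.

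For $y\in O_I\cap\BB_1$ and $u\in N_{O_I}(y)$ we have $\ip{\nabla g(y)}{Ru}\ge2|u|-2c|R||u|=|u|$. By homogeneity there is $c'>0$ such that
\[
\ip{\nabla p^2(y)}{Ru}\ge c'|y||u|\quad\text{for all }y\in O_I,\ u\in N_{O_I}(y).
\]
Let $V$ be the sum of $|y|^2$ and a mollification of $(2|R|+1)p^2/c'$. For $y\in D_t$ and $u\in N_{D_t}(y)=N_{O_I}(y-L_t)$, comparison with the gradient at $y-L_t$ gives
\[
\ip{\nabla V(y)}{Ru}\ge\big(|y|-C(1+|L_t|)\big)|u| .
\]
So $(H_5)(a)$ holds with $\ell=C(1+\sup_t|L_t|)$, and Theorem \ref{main} provides a solution. By (\ref{bound}), $\E|Y_\tau|^2$ is bounded over all stopping times $\tau$.

Let $\tau$ be the minimum of $T$ and the first time at which $|Y_t|+|Q_t|_1+\int_0^t|Z_s|^2ds\ge m$. Put $z=(\E\int_0^\tau|Z_s|^2ds)^{1/2}$. By (\ref{wA}) and the equation,
\[
|Q_\tau|_1\le\Big\langle w_I,\ Y_0-Y_\tau-\int_0^\tau F\,ds+\int_0^\tau Z\,dB\Big\rangle ,
\]
so $\|Q_\tau\|_{L^2}\le C(1+z)$, with $C$ independent of $m$. By $(H_5)(a)$, $\ip{\nabla V(Y)}{R\,dQ}\le C(1+\ell)\,d|Q|_1$. It\^o's formula for $V(Y)$ now gives
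\[
z^2\le\E V(Y_\tau)+C\,\E\big[(1+\ell)|Q_\tau|_1\big]+C\,\E\int_0^\tau(1+|Y_s|)|F|\,ds\le C(1+z).
\]
Letting $m\to\infty$, we obtain the square integrability of $Z$ and $Q$. That of $\sup_t|Y_t|$ follows from the equation.

\step{2}{$(i)\Rightarrow(iii)$.}

We encode the induction over faces of \cite{BE,DW} in a single convex function. Let $O=\{y:y_j\ge-1,\ j\in I\}$, and let $A$ range over the nonempty subsets of $I$. On $O$, an upper bound for $\ip{w_A}{y}$ bounds all the coordinates $y_j$, $j\in A$. We can thus choose $r_1,r_2,\dots$ successively so that, for $y\in O$ and $i\in I$ with $y_i\le1$,
\begin{equation}\label{radii}
\ip{w_{\{i\}}}{y}\le r_1,\qquad\ip{w_A}{y}\le r_{|A|}+1\ \Longrightarrow\ \ip{w_{A\cup\{i\}}}{y}\le r_{|A|+1}\quad(i\notin A).
\end{equation}
Let $g\in C^2(\R)$ be convex, with $g'=-1$ on $]-\infty,0]$ and $g=0$ on $[1,\infty[$. Let $c\ge1$ bound all the numbers $|\ip{w_A}{Re_i}|$, and define
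\[
\psi(y)=\sum_Ac^{|A|}\,g\big(\ip{w_A}{y}-r_{|A|}\big).
\]
This function is convex, nonnegative and Lipschitz, and it is bounded on $O$. We claim that
\begin{equation}\label{face}
-\ip{\nabla\psi(y)}{Re_i}\ge1\quad\text{for }y\in O,\ i\in I,\ y_i\le1 .
\end{equation}
By (\ref{wA}) and (\ref{radii}), the set $\{i\}$ contributes at least $c$ to the left side, and every set containing $i$ contributes a nonnegative amount. A set $A$ not containing $i$ contributes $0$ unless $\ip{w_A}{y}\le r_{|A|}+1$. In that case it contributes at least $-c^{|A|+1}$, while $A\cup\{i\}$ contributes at least $c^{|A|+1}$. This proves (\ref{face}).

Fix $t$ and $\varepsilon>0$. On $[t,T]$ consider the continuous martingale $m_s=\varepsilon+\E_s\sup_{r\in[t,T]}|L_r-L_t|$. Since $m_s\ge|L_s-L_t|$, the point $(Y_s-L_t)/m_s$ lies in $O$, and its $i$th coordinate is at most $1$ when $Y^i_s=L^i_s$. Put $\Psi_s=m_s\psi((Y_s-L_t)/m_s)$, so that $0\le\Psi_s\le Cm_s$. The function $(y,m)\mapsto m\psi(y/m)$ is jointly convex for $m>0$. It\^o's formula and (\ref{face}) therefore give
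\[
d\Psi_s\ge d|Q_s|_1-C|F(s,Y_s,Z_s)|\,ds+dM_s,
\]
where $M$ is a local martingale. By localization, $\E_t|Q_T-Q_t|_1\le Cm_t+C\,\E_t\int_t^T|F|\,ds$. Letting $\varepsilon\to0$ gives (\ref{osc}).

\step{3}{The converse implications.}

Clearly $(iii)$ implies $(iv)$. By Proposition \ref{sharp}, $(iv)$ implies $(\mathcal S)$ on $\R^d_+$, which is $(i)$.

Finally, suppose that $(i)$ fails. By Ville's theorem there are a set $I$ and a nonzero $w\ge0$, supported in $I$, with $\ip{w}{Re_i}\le0$ for $i\in I$. Take this $I$, with $L=0$, $\eta=0$ and $F=-w$. A square integrable solution would satisfy
\[
0\le\ip{w}{Y_0}=-T|w|^2+\E\ip{w}{RQ_T}<0 .
\]
So $(ii)$ fails.
\end{proof}

\section{Annex}

\subsection{Flat convex test functions}

\begin{proposition}\label{flat}
Let $H$ satisfy $(\mathcal S)$ on the closed convex set $D$. For all $N,\varepsilon>0$ there is a convex function $\psi\in C^\infty(\R^d)$, $\psi\ge0$, such that
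\[
\psi(y)\le\varepsilon\quad\text{and}\quad\ip{\nabla\psi(y)}{H(y)u}\ge2|u|\qquad\text{for all }y\in D\cap\BB_N,\ u\in N_D(y).
\]
\end{proposition}

\begin{proof}
The set $\Sigma=\{(y,u):y\in D\cap\BB_N,\ u\in N_D(y),\ |u|=1\}$ is compact, and we may assume that it is nonempty. Let $\mathcal P$ be the convex set of smooth convex functions $\psi\ge0$ with $\psi\le\varepsilon$ on $D\cap\BB_N$.

Suppose that the statement is false. The functions $(y,u)\mapsto\ip{\nabla\psi(y)}{H(y)u}$, $\psi\in\mathcal P$, then form a convex subset of $C(\Sigma)$ which does not meet the open convex set $\{g:\min_\Sigma g>2\}$. By the Hahn--Banach theorem there is a probability measure $\mu$ on $\Sigma$ with
\begin{equation}\label{HB}
\int_\Sigma\ip{\nabla\psi(y)}{H(y)u}d\mu\le2\quad\text{for all }\psi\in\mathcal P .
\end{equation}

Let $\mu_1$ be the first marginal of $\mu$, and let $b=\max_\Sigma|H(y)u|$. Over the projection of $\Sigma$, the pairs $(y,\nu)$ which satisfy $(\mathcal S)$ with $|\nu|\le1$ form the intersection of a closed set and an open set. So there is a $\mu_1$-measurable selection $\nu(y)$, and
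\[
c=\int_\Sigma\ip{\nu(y)}{H(y)u}d\mu>0 .
\]
By Lusin's theorem, $\nu$ is continuous on a compact subset $S$ of this projection with $\mu_1(S^c)\le c/(8b)$. For $0<\tau\le1/(2N)$ define
\[
\psi_\tau(y)=\Big(\max_{x\in S}\big[\ip{\nu(x)}{y-x}+\tau(1+|y|^2-|y-x|^2)\big]\Big)^+ .
\]
The expression in brackets is affine in $y$, with slope $\nu(x)+2\tau x$. Hence $\psi_\tau$ is convex and $2$-Lipschitz. Since $\nu(x)\in N_D(x)$, we have $\psi_\tau(y)\le\tau(1+|y|^2)$ on $D$. For $y\in S$ equality holds, and the maximum is attained only at $x=y$. As the slope is continuous in $x$, it follows that $\psi_\tau$ is differentiable at each $y\in S$, with $\nabla\psi_\tau(y)=\nu(y)+2\tau y$.

Let $\psi_{\tau,r}$ be the mollification of $\psi_\tau$ at scale $r$. Its gradient is bounded by $2$. By convexity, as $r\to0$ it converges to $\nabla\psi_\tau$ at every point where $\psi_\tau$ is differentiable. Thus
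\[
\liminf_{r\to0}\int_\Sigma\ip{\nabla\psi_{\tau,r}(y)}{H(y)u}d\mu\ge c-3b\,\mu_1(S^c)-2\tau Nb>\frac c2
\]
when $\tau$ is small. On $D\cap\BB_N$ we have $\psi_{\tau,r}\le\tau(1+N^2)+2r$. For $\tau$ and then $r$ small enough, $6\psi_{\tau,r}/c$ belongs to $\mathcal P$ and contradicts (\ref{HB}).
\end{proof}

We need a version that covers subgradients and survives perturbations of the data. Let $\varphi$ be proper, convex and lower semicontinuous, with resolvent $J$ and $D=\overline{Dom(\varphi)}$, and let $H$ satisfy $(\mathcal S)$ on $D$. To this pair we associate $\theta=(J,\mathrm{dist}(\cdot,D),H)$. Let $\Theta$ be the set of all such triplets, with a metric $\dd$ for locally uniform convergence. It is a separable metric space.

\begin{lemma}\label{cover}
For all $N,\varepsilon>0$ there are $\theta^j\in\Theta$, $\delta_j>0$ and smooth convex functions $\psi_j\ge0$, $j\ge1$, with the following properties. The balls $\{\dd(\cdot,\theta^j)<\delta_j\}$ cover $\Theta$. Whenever the triplet $\theta$ of $(\varphi,H)$ satisfies $\dd(\theta,\theta^j)\le2\delta_j$, one has $\psi_j\le\varepsilon$ on $D\cap\BB_N$, and
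\begin{equation}\label{test}
\ip{\nabla\psi_j(y)}{H(y)u}\ge|u|-1/\delta_j\quad\text{for }y\in\BB_N,\ u\in\partial\varphi(y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta$, and take $\psi$ from Proposition \ref{flat} with $\varepsilon/2$ in place of $\varepsilon$. By Lindel\"of's theorem it is enough to find $\delta>0$ that works for this centre and this function. If there is none, one of the two inequalities fails, with $\delta=1/n$, along a sequence $\theta_n\to\theta$. The failure occurs at points $y_n\in D_n\cap\BB_N$, which we may assume to converge to some $y\in D\cap\BB_N$.

Failure of the first inequality would give $\psi(y)\ge\varepsilon$, which is false. Failure of the second gives $u_n\in\partial\varphi_n(y_n)$ with $\ip{\nabla\psi(y_n)}{H_n(y_n)u_n}<|u_n|-n$. Then $|u_n|\to\infty$, and along a subsequence $u_n/|u_n|\to u$, with $\ip{\nabla\psi(y)}{H(y)u}\le1$. Dividing $\ip{u_n-(x-J_nx)}{y_n-J_nx}\ge0$ by $|u_n|$, we get $\ip{u}{y-Jx}\ge0$ for all $x$. So $u$ is a unit vector of $N_D(y)$, which contradicts the choice of $\psi$.
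\end{proof}

\subsection{The oblique resolvent}

\begin{lemma}\label{resolvent}
Assume $(H_2)$, $(H_3)$ and $(H_5)$, and fix $(\omega,s)$. For all $w\in\R^d$ and $h>0$ there are $x$ and $u\in\partial\varphi_s(x)$ with $x+hH(s,x)u=w$.
\end{lemma}

\begin{proof}
We omit $s$ from the notation. Fix $z_0\in int(D)=int(Dom(\varphi))$. We claim that the pairs $(x,u)$ with $u\in\partial\varphi(x)$ which satisfy
\begin{equation}\label{homotopy}
x+hH(x)u-w+\lambda(x-z_0)=0\quad\text{for some }\lambda\ge0
\end{equation}
form a bounded set.

Division by $1+\lambda$ gives $x+h'H(x)u=w'$, with $0<h'\le h$ and $w'$ on the segment $[w,z_0]$. In case $(a)$, either $|x|\le\ell$ or $V(x)\le V(w')$. In case $(b)$, take $u_0\in\partial\varphi(z_0)$. Monotonicity gives $h'\ip{u-u_0}{H(x)u}\le\ip{u-u_0}{w'-z_0}$, whence $ah'|u-u_0|\le|w'-z_0|+hb|u_0|$. In both cases $x$ is bounded.

Suppose that $|u_n|\to\infty$ along solutions $(x_n,u_n,\lambda_n)$ of (\ref{homotopy}). We may assume that $x_n\to x$ and $u_n/|u_n|\to u\in N_D(x)$. Let $\nu$ be given by $(\mathcal S)$ at $x$. Then $\ip{\nu}{H(x)u}>0$ and $\ip{\nu}{x-z_0}>0$. The scalar product of the left side of (\ref{homotopy}) with $\nu$ thus tends to $+\infty$, which is absurd. The claim is proved.

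Put $G(z)=Jz+hH(Jz)(z-Jz)-w$ and $G_0(z)=Jz-z_0$. The zeros of $G_0$ form the nonempty bounded set $z_0+\partial\varphi(z_0)$. By the claim, no convex combination of $G$ and $G_0$ vanishes on a large sphere. If $G_0(z^*)=0$, then $\ip{G_0(z)}{z-z^*}\ge0$ because $J$ is monotone, so the same is true of the convex combinations of $G_0$ and $z-z^*$. Hence $G$ has Brouwer degree $1$ on a large ball, and it has a zero $z$. Take $x=Jz$ and $u=z-Jz$.
\end{proof}

\subsection{Compactness by pasting}

For $q\in\D_n$, let $E_{n,q}$ be the set of adapted families $y=(y_r)_{r\in\D_n,\,r\ge q}$ with $|y_r|^2\le\rho_r$. With the distance $\E[1\wedge\max_r|y_r-y_r'|]$, it is a complete separable metric space. We denote by $\pi$ the restriction from $\D_{n+1}$ to $\D_n$. A family of sets $\mathcal A_{n,q}\subset E_{n,q}$ will be called a \emph{system} if:
\begin{enumerate}
\item[$(P_1)$] $\mathcal A_{n,T}=\{\eta\}$;
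\item[$(P_2)$] $\pi\mathcal A_{n+1,q}\subset\mathcal A_{n,q}$ for $q\in\D_n$;
\item[$(P_3)$] $\mathbf 1_Gy+\mathbf 1_{G^c}y'\in\mathcal A_{n,q}$ for all $y,y'\in\mathcal A_{n,q}$ and $G\in\F_q$;
\item[$(P_4)$] for $q>0$ and $y\in\mathcal A_{n,q}$ there is $x$ with $(x,y)\in\mathcal A_{n,q-h_n}$.
\end{enumerate}

\begin{proposition}\label{paste}
For every system there is a family $(y_q)_{q\in\D}$ whose restriction to $\D_n$ lies in the closure of $\mathcal A_{n,0}$, for all $n$.
\end{proposition}

\begin{proof}
We use the following result of \cite{KS}. If $(x_j)$ is an almost surely bounded sequence of $\F_s$-measurable random vectors, there are $\F_s$-measurable integers $m_1<m_2<\dots$ such that $x_{m_j}$ converges almost surely. After truncation, we may assume instead that each $m_j\ge j$ takes finitely many values and that $x_{m_j}$ converges in probability.

\emph{The closures of the sets of a system form a system.} Only $(P_4)$ needs an argument. Let $y^j\in\mathcal A_{n,q}$ converge to $y$; we may assume that the convergence is almost sure. Put $s=q-h_n$ and choose $x_j$ with $(x_j,y^j)\in\mathcal A_{n,s}$. By $(P_3)$, $(x_{m_j},y^{m_j})\in\mathcal A_{n,s}$. This sequence converges to an extension of $y$.

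\emph{The intersection of a chain of closed systems is a closed system.} Again only $(P_4)$ is in question. Let $y$ belong to the intersection at $(n,q)$. By Lindel\"of's theorem, the intersection at $(n,s)$ is that of a decreasing sequence $\mathcal A^j_{n,s}$ taken from the chain. Choose $x_j$ with $(x_j,y)\in\mathcal A^j_{n,s}$. By $(P_3)$, $(x_{m_j},y)\in\mathcal A^j_{n,s}$. The limit of this sequence belongs to all these sets.

By Zorn's lemma, the closure of the given system contains a minimal closed system $\mathcal M$. The sets $\pi\mathcal M_{n+1,q}$ also form a system; for $(P_4)$ one extends twice on $\D_{n+1}$. Its closure is contained in $\mathcal M$ by $(P_2)$, and hence equals $\mathcal M$. In particular, $\pi\mathcal M_{n+1,0}$ is dense in $\mathcal M_{n,0}$, and these sets are nonempty by $(P_1)$ and $(P_4)$.

Choose successively $y^n\in\mathcal M_{n,0}$ such that $\pi y^{n+1}$ is within $2^{-n}$ of $y^n$. For fixed $n$, the restrictions to $\D_n$ of the $y^m$, $m\ge n$, form a Cauchy sequence in the closed set $\mathcal M_{n,0}$. Their limits are consistent in $n$ and define the required family.
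\end{proof}

\end{document}
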